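\documentclass[12pt]{article}

\usepackage[margin=1.20in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\textbf{On the dimension of flat pieces of the free boundary in a Monge-Amp\`ere obstacle problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jin, Tu and Xiong found the sharp bounds for the dimension of a convex subset of the free boundary of a convex function $v\ge 0$ with
\[
\det D^2v\ge v^q\chi_{\{v>0\}},\qquad 0\le q<n.
\]
We give a short, self-contained proof of their theorem. Both of their bounds follow from one inequality, obtained by touching $v^{1-q/n}$ from above with a paraboloid in a thin cylinder.
\end{abstract}

\section{Introduction}

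Throughout, $\Omega$ is a bounded, open and convex subset of $\R^n$. A convex function with $\det D^2w\ge1$ in $\Omega$ can fail to be strictly convex, as Pogorelov's examples show. Caffarelli \cite{C93} proved that a convex set on which it is affine must have dimension less than $n/2$, and Mooney \cite{M15} gave a short proof of this fact by estimating the volume of sections.

For $q\in[0,n)$, consider the obstacle problem
\begin{equation}\label{eq:obstacle}
\det D^2v=v^q\chi_{\{v>0\}}\quad\text{in }\Omega,\qquad v\ge0\text{ convex},
\end{equation}
with coincidence set $K=\{x\in\Omega:\ v(x)=0\}$ and free boundary $\Gamma=\Omega\cap\partial K$. For $q=0$, the regularity of $\Gamma$ was studied by Savin \cite{S05} and Huang-Tang-Wang \cite{HTW}, among others. For general $q$, Jin-Tu-Xiong \cite{JTX1} obtained regularity near the exposed points of $K$. The remaining points of $\Gamma$ form its non-strictly convex part $\Gamma_{nsc}$, for which they proved the following counterpart of Caffarelli's bound.

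\begin{Theorem}[Theorem 1.1 in \cite{JTX2}]\label{thm:main}
Suppose that $0\le q<n$, that $v\in C(\overline\Omega)$ is convex, non-negative and not identically zero, and that
\begin{equation}\label{eq:sub}
\det D^2v\ge v^q\chi_{\{v>0\}}\quad\text{in }\Omega
\end{equation}
in the Aleksandrov sense. Then every convex set $E\subset\Gamma_{nsc}$ satisfies
\begin{equation}\label{eq:dim1}
\dim E<\frac{n+q}{2}.
\end{equation}
If in addition, for some $x_0\in\overline E\cap\partial\Omega$ and some $C,s>1$,
\begin{equation}\label{eq:bdry}
v(x)\le C|x-x_0|^s\quad\text{on }\partial\Omega,
\end{equation}
then
\begin{equation}\label{eq:dim2}
\dim E\le n-\frac{(n-q)s}{2}.
\end{equation}
\end{Theorem}

Neither bound can be improved, even for solutions of \eqref{eq:obstacle}; see Theorems 1.2 and 1.3 in \cite{JTX2}. The purpose of this paper is to give a simpler proof of Theorem \ref{thm:main}.

The proof in \cite{JTX2} follows the scheme of \cite{M15}. It rests on a volume bound from \cite{JTX1} for convex subsets of $\{0<v\le h\}$, which is derived from John's lemma, a radial barrier and the comparison principle for \eqref{eq:obstacle}. The strict inequality in \eqref{eq:dim1} is gained in a direction \emph{normal} to $E$, by subtracting from $v$ the linear function given by a subgradient of maximal length. This operation does not preserve \eqref{eq:sub}, so one restricts to a half-space, perturbs the slope and passes to a limit. The volumes of two families of convex hulls are then bounded from below.

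We gain the strict inequality in the directions \emph{tangent} to $E$, where nothing has to be subtracted. Let $k=\dim E$. In a cylinder of radius $r$ around a disc in $E$, let $H(r)$ be the maximum of $v$, and let $h(r)$ be the largest increase of $v$ when one moves parallel to $E$ from the central cross-section. We show that
\begin{equation}\label{eq:key}
\left(H(r)^{n-k}\,h(r)^{k}\right)^{\frac{n-q}{n}}\ge c\,r^{2(n-k)}.
\end{equation}
Convexity alone gives $H=O(r)$ and $h=o(r)$, and \eqref{eq:dim1} follows. Under \eqref{eq:bdry} we have $h\le H=O(r^s)$, and \eqref{eq:dim2} follows. The argument needs no John's lemma, no volume estimate for sections, and no choice of a subgradient or a half-space. The inequality \eqref{eq:sub} is used only once, at a touching point.

The proof of \eqref{eq:key} is an anisotropic form of the classical non-degeneracy argument for the obstacle problem (see Caffarelli \cite{C98}), applied to a power of $v$ as is customary for the Alt-Phillips equation \cite{AP}. Paraboloid barriers in thin cylinders were used by Mooney \cite{M21} for the quadratic Hessian equation, there with the gain in a normal direction. The estimate $h=o(r)$ is a close relative of an argument of Nie \cite{N26}, who dilates transversally to a flat piece of $\partial\Omega$ and shows that the limit has zero Monge-Amp\`ere measure. That work gives another proof of Caffarelli's bound, but does not treat \eqref{eq:sub} for $q>0$.

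Section \ref{sec:dim} starts with a standard lemma, continues with the proof of Theorem \ref{thm:main}, and ends with an example showing that \eqref{eq:key} is sharp.

\section{Dimension estimates and an example}\label{sec:dim}

Recall that \eqref{eq:sub} means that $|\partial v(U)|\ge\int_{U\cap\{v>0\}}v^q$ for all Borel sets $U\subset\Omega$, where $\partial v(U)$ is the set of subgradients of $v$ at points of $U$. We need the textbook fact that Aleksandrov subsolutions are viscosity subsolutions (see Section 1.3 in \cite{G16}). Its usual proof is included.

\begin{Lemma}\label{lem:touch}
Let $v$ be a convex function satisfying \eqref{eq:sub}, and let $\varphi$ be a convex $C^2$ function with $\varphi\ge v$ near $\bar x\in\Omega$ and $\varphi(\bar x)=v(\bar x)>0$. Then $\det D^2\varphi(\bar x)\ge\varphi(\bar x)^q$.
\end{Lemma}

\begin{proof}
Adding $|x-\bar x|^4$ to $\varphi$, we may assume that $\varphi\ge v+|x-\bar x|^4$ in a ball $B$ around $\bar x$ on which $v>0$. The open sets $U_\varepsilon=\{x\in B:\ \varphi<v+\varepsilon\}$ then shrink to $\bar x$ as $\varepsilon\to0$. Let $\varepsilon$ be small, and let $\ell$ be a supporting affine function of $v$ at a point of $U_\varepsilon$. Then $\varphi-\ell<\varepsilon$ at that point and $\varphi-\ell\ge\varepsilon$ on $\partial U_\varepsilon$, so $\varphi-\ell$ has a critical point in $U_\varepsilon$. Hence $\partial v(U_\varepsilon)\subset\nabla\varphi(U_\varepsilon)$, and
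\[
\int_{U_\varepsilon}v^q\le|\nabla\varphi(U_\varepsilon)|\le\int_{U_\varepsilon}\det D^2\varphi .
\]
Divide by $|U_\varepsilon|$ and let $\varepsilon\to0$.
\end{proof}

\subsection{The dimension estimates}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $k=\dim E\ge1$, since otherwise \eqref{eq:dim1} is trivial and $\overline E\cap\partial\Omega=\emptyset$. Place the origin in the relative interior of $E$. As $E\subset K$ and $0\in\partial K$, we have $k<n$. After a rotation, write $x=(y,z)\in\R^{n-k}\times\R^k$ with $E\subset\{y=0\}$. Fix $\delta>0$ such that $\overline{B_{2\delta}(0)}\subset\Omega$ and $\overline{B_{2\delta}(0)}\cap\{y=0\}\subset E$. For $0<r\le\delta$, let
\[
Q_r=\{|y|\le r,\ |z|\le\delta\},\qquad H(r)=\max_{Q_r}v,\qquad h(r)=\max_{Q_r}\big(v(y,z)-v(y,0)\big),
\]
so that $0\le h\le H$. By convexity,
\begin{equation}\label{eq:mid}
v(y,z)\le\tfrac12v(2y,0)+\tfrac12v(0,2z)=\tfrac12v(2y,0)\quad\text{in }Q_\delta.
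\end{equation}

\medskip
\textbf{(i): Proof of \eqref{eq:key}.} There is a $y_0$ with $|y_0|\le r/2$ and $v(y_0,0)>0$. Otherwise $v$ would vanish on $Q_{r/4}$ by \eqref{eq:mid}, contrary to $0\in\partial K$. Let $\alpha=\frac{n}{n-q}\ge1$ and
\[
P(y,z)=a|y-y_0|^2+b|z|^2,\qquad\text{where }\ a=\frac{4H(r)^{1/\alpha}}{r^2},\quad b>\frac{h(r)^{1/\alpha}}{\delta^2}.
\]
Let $t$ be the maximum of $F=v^{1/\alpha}-P$ over $Q_r$. Then $t\ge F(y_0,0)>0$. Where $|y|=r$, we have $F\le H(r)^{1/\alpha}-ar^2/4=0$. Where $|z|=\delta$, the subadditivity of $\tau\mapsto\tau^{1/\alpha}$ gives
\[
F(y,z)\le F(y,0)+h(r)^{1/\alpha}-b\delta^2<t .
\]
So the maximum is attained at an interior point $\bar x$ of $Q_r$. In other words, the smooth, positive, convex function $\varphi=(t+P)^\alpha$ touches $v$ from above at $\bar x$. Its Hessian is
\[
D^2\varphi=\alpha(t+P)^{\alpha-1}\left(D^2P+(\alpha-1)\frac{\nabla P\otimes\nabla P}{t+P}\right)\le2\alpha^2\varphi^{q/n}D^2P,
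\]
because $\nabla P\otimes\nabla P\le2P\,D^2P$ by the Cauchy-Schwarz inequality, and $\alpha-1=\alpha q/n$. Taking determinants at $\bar x$ and using Lemma \ref{lem:touch}, we get
\[
1\le(2\alpha)^{2n}a^{n-k}b^k .
\]
Letting $b$ decrease to $h(r)^{1/\alpha}/\delta^2$ yields \eqref{eq:key}, with $c=c(n,q)\delta^{2k}>0$.

\medskip
\textbf{(ii): Proof of \eqref{eq:dim1}.} Consider the difference quotients $g_r(y)=v(ry,0)/r$ on $\{|y|\le1\}$. They are non-negative, and they decrease as $r$ decreases, since $v$ is convex and $v(0)=0$. They also share a Lipschitz constant, that of $v$ on $\overline{B_{2\delta}(0)}$. Hence they converge uniformly as $r\to0$, and \eqref{eq:mid} gives
\[
H(r)\le r\max_{|y|\le1}g_{2r}=O(r),\qquad h(r)\le r\max_{|y|\le1}(g_{2r}-g_r)=o(r).
\]
Since $k\ge1$, it follows from \eqref{eq:key} that $r^{2(n-k)}=o(r^{n-q})$. Thus $2(n-k)>n-q$, which is \eqref{eq:dim1}.

\medskip
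\textbf{(iii): Proof of \eqref{eq:dim2}.} Fix $\varepsilon>0$ so small that $x_1=-\varepsilon x_0\in E$. For $x$ near $0$, the ray from $x_1$ through $x$ meets $\partial\Omega$ at the point
\[
\pi(x)=x_1+\frac{x-x_1}{\mu(x-x_1)},
\]
where $\mu$ is the Minkowski functional of $\Omega-x_1$. In particular, $\pi(0)=x_0$. The function $\mu$ is finite, convex, and positive away from the origin, so $\pi$ is Lipschitz near $0$. Since $x$ lies between $x_1$ and $\pi(x)$ and $v(x_1)=0$, convexity and \eqref{eq:bdry} give
\[
v(x)\le v(\pi(x))\le C|\pi(x)-\pi(0)|^s=O(|x|^s).
\]
By \eqref{eq:mid}, $h(r)\le H(r)=O(r^s)$. It follows from \eqref{eq:key} that $r^{2(n-k)}=O(r^{(n-q)s})$. Thus $2(n-k)\ge(n-q)s$, which is \eqref{eq:dim2}.
\end{proof}

\begin{Remark}
The proof applies to every convex set $E\subset\Gamma$. Since \eqref{eq:sub} enters only through Lemma \ref{lem:touch}, it also applies without change to convex viscosity subsolutions.
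\end{Remark}

\subsection{An example}

The following function of Pogorelov type is a variant of the subsolutions in \cite{C93} and \cite{JTX2}. Let $1\le k<\frac{n+q}{2}$, so that $\sigma=\frac{2(n-k)}{n-q}>1$, and set
\[
w(y,z)=|y|^\sigma f(z),\qquad f(z)=1+\tfrac12|z|^2,\qquad (y,z)\in\R^{n-k}\times\R^k .
\]
Then $w$ is convex in a small ball $\Omega$ centered at the origin, and for $y\ne0$,
\[
\det D^2w=\sigma^{n-k}f^{\,n-k-1}\left((\sigma-1)f-\sigma|z|^2\right)|y|^{q\sigma}\ge c\,w^q\quad\text{in }\Omega .
\]
As $q<n$, a large multiple $v$ of $w$ satisfies \eqref{eq:sub}, with $\Gamma_{nsc}=\Omega\cap\{y=0\}$. For $E=\Gamma_{nsc}$, both $H(r)$ and $h(r)$ are constant multiples of $r^\sigma$, so the two sides of \eqref{eq:key} agree up to a constant factor. Moreover, $k$ is an arbitrary positive integer allowed by \eqref{eq:dim1}, and \eqref{eq:bdry} holds with $s=\sigma$, for which \eqref{eq:dim2} is an equality.

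\end{document}
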